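# Proper models for monoidal homotopy theories and their colored operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every presentably symmetric monoidal ∞-category is presented by a proper, combinatorial, symmetric monoidal model category whose tensor product preserves all weak equivalences. In this model every colored operad is admissible, every weak equivalence of colored operads induces a Quillen equivalence, and the model category of $\mathfrak C$-colored operads is proper. We also give an example which shows that symmetric spectra are not such a model.

## 1 Introduction

A colored operad describes a type of algebraic structure, and it can do so in spaces, chain complexes, spectra or higher categories. To do homotopy theory with operads, one presents the ambient theory by a monoidal model category $\mathcal M$ and lifts the model structure. Computations are simplest when the lifted structure is **proper**. Pushouts along cofibrations are then homotopy pushouts, and pullbacks along fibrations are homotopy pullbacks.

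Hackney, Robertson and Yau [HRY1] asked whether the category $\mathsf{Operad}^{\mathfrak C}(\mathcal M)$ of $\mathfrak C$-colored operads is left proper. Under restrictive hypotheses on $\mathcal M$ they proved this relative to the $\Sigma$-cofibrant operads. They also recorded Dwyer's example, which shows that the absolute statement fails in simplicial sets. Right properness is inherited from $\mathcal M$, but many standard choices of $\mathcal M$ lack it, the Joyal model structure among them.

Our goal is to show that both failures can always be repaired by a better choice of $\mathcal M$. The main result (Theorems 4.1.2, 4.2.1 and 4.2.2) is that for **every** presentably symmetric monoidal ∞-category $\mathcal V$ there is a combinatorial symmetric monoidal model category $\mathcal M$ with the following properties.

1. The tensor product preserves all weak equivalences, and $\mathcal M[W^{-1}]\simeq\mathcal V$ as symmetric monoidal ∞-categories.
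2. $\mathcal M$ is proper.
3. Every colored operad $\mathsf O$ in $\mathcal M$ is **admissible**, meaning that its algebras carry the transferred model structure. Weak equivalences of operads induce Quillen equivalences. If $\mathsf O$ is an operad in sets, its algebras present $\mathrm{Alg}_{\mathsf O}(\mathcal V)$.
4. $\mathsf{Operad}^{\mathfrak C}(\mathcal M)$ is proper for every set $\mathfrak C$. So are the categories of monoids and of commutative monoids.

This applies to spectra, to derived categories of commutative rings, and to $(\infty,n)$-categories. For spectra a change of model is really needed. In Section 5 we show that the smash product of symmetric spectra of simplicial sets does not preserve stable equivalences, and that operads in symmetric spectra are not left proper.

The construction begins with the category of sets. Right properness will follow once every factorization in $\mathcal V$ of a map of $\mathcal M$ is realized in $\mathcal M$, so we adjoin such factorizations freely, one at a time. The symmetric groups then act freely on the new cells. The difficulty is to keep the tensor product homotopically correct on all objects without losing limits and colimits. We do this by discarding every object that is not a cell complex, and proving that the cell complexes are characterized by limit conditions.

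**Related Work.** Rezk [Re] asked which homotopy theories have proper models, and constructed such models for simplicial algebras. The present result answers the multiplicative form of that question for presentable theories. Nikolaus [Ni] obtains right proper models from algebraically fibrant objects, but that construction does not come with a tensor product.

The closest results are those of Nikolaus and Sagave [NS], who present every $\mathcal V$ by a left proper symmetric monoidal model category, and of Bayındır and Chorny [BC], who construct replacements in which all colored operads are admissible. See also Arakawa [Ar] for the comparison of monoidal model categories with monoidal ∞-categories. Pavlov and Scholbach [PS1, PS2] deduce admissibility and rectification from conditions on symmetric powers, and Sections 2.3 and 4.2 follow their method. Sagave and Schwede [SS2] proved that the convolution product of $\mathcal I$-spaces, a model for spaces, preserves all weak equivalences. The importance of that property for left properness was stressed by Batanin and Berger [BB].

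Our limit conditions are modeled on the flatness criterion for $\mathcal I$-spaces of Sagave and Schlichtkrull [SS1]. Our skeletal filtration is modeled on the Reedy theory of [BM2, RV]. As in J. Smith's positive model structures, the unit of $\mathcal M$ is not required to be cofibrant.

## 2 Cell Categories

This section describes the structure carried by each stage of the construction.

### 2.1 Arrows and Cubes

Throughout, $\mathcal V$ is a presentable symmetric monoidal ∞-category whose tensor product preserves colimits in each variable. Fix an uncountable regular cardinal $\kappa$ such that $\mathcal V$ is $\kappa$-compactly generated.

Ordinary categories are regarded as ∞-categories, and monoidal functors are strong unless called lax. We write $\mathcal P(\mathcal A)$ for presheaves of spaces, with Day convolution. A symmetric monoidal functor $\delta$ from a small $\mathcal A$ to a presentably symmetric monoidal ∞-category extends to a colimit-preserving symmetric monoidal functor $\delta_!$ on $\mathcal P(\mathcal A)$. There is a similar universal property for $\mathrm{Ind}_\kappa(\mathcal A)$ [HA, §4.8.1].

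A morphism of arrows $f\to g$ is a commutative square. We call it **cocartesian** if it is a pushout square. Cocartesian morphisms are stable under composition, colimits, retracts and pushout products $-\,\square\,h$. They also satisfy **cancellation**: if $\alpha$ and $\beta\alpha$ are cocartesian, then so is $\beta$.

For $f:A\to B$, the $Q$-construction filters $B^{\otimes n}$ as
$$A^{\otimes n}=Q^n_0\to\cdots\to Q^n_n=B^{\otimes n}.$$
The $q$th map is a pushout of $\mathrm{Ind}_{\Sigma_{n-q}\times\Sigma_q}^{\Sigma_n}(A^{\otimes(n-q)}\otimes f^{\square q})$, and the last map is $f^{\square n}$. By convention $f^{\square0}$ is $\varnothing\to\mathbb I$.

**Definition 2.1.1.** Suppose a cocomplete category has a distinguished class of maps, called **embeddings**.

1. The **cellular colimits** are the initial object, pushouts along embeddings, and transfinite composites of embeddings.
2. A **cube** $E$ is a diagram indexed by the subsets of a finite set. It is **cofibrant** if every latching map $\operatorname{colim}_{U'\subsetneq U}E_{U'}\to E_U$ is an embedding.

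The latching object at $U$ is built from $\varnothing$ by pushouts along the latching maps at proper subsets of $U$. If these are embeddings, it is therefore preserved by any functor that preserves cellular colimits.

### 2.2 The Axioms

**Definition 2.2.1.** A **cell category** is an ordinary closed symmetric monoidal category $\mathcal K$, with a class of embeddings and a symmetric monoidal functor $\gamma:\mathcal K\to\mathcal V$, subject to the following conditions.

- **(C1)** $\mathcal K$ is locally $\kappa$-presentable. Its subcategory $\mathcal K^\kappa$ of $\kappa$-presentable objects contains $\mathbb I$ and is closed under $\otimes$.
- **(C2)** Embeddings include the isomorphisms and are stable under pushout, transfinite composition and $\square$. In the arrow category they are closed under limits, $\kappa$-filtered colimits, and the internal hom functors $\mathrm{Hom}(A,-)$.
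- **(C3)** A cube is cofibrant if and only if its edges are embeddings and its two-dimensional faces are pullbacks.
- **(C4)** $\gamma$ preserves $\kappa$-filtered colimits and cellular colimits.

For cubes of dimension zero, (C3) says that every map $\varnothing\to A$ is an embedding. Hence $A\otimes-$ preserves embeddings, $\gamma$ preserves coproducts, and $\gamma(f\square g)\simeq\gamma f\square\gamma g$ for embeddings $f$ and $g$.

**Example 2.2.2.** Sets form a cell category, with the injections as embeddings and $\gamma(S)=\coprod_S\mathbb I$. Both conditions in (C3) say that the cube consists of subsets of its last vertex and that each element has a least vertex containing it.

### 2.3 Symmetric Powers

**Definition 2.3.1.** Let $\Gamma$ be a finite group. A **$\Gamma$-embedding** is an equivariant map whose underlying map is an embedding.

1. A $\Gamma$-embedding $f$ is **$\Gamma$-exact** if $f/\Gamma$ is an embedding and $(\gamma f)_{h\Gamma}\to\gamma(f/\Gamma)$ is cocartesian.
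2. It is **$\Gamma$-free** if $g\square f$ is $\Gamma$-exact for every $\Gamma$-embedding $g$.
3. An embedding $f$ is **symmetric** if $f^{\square n}$ is $\Sigma_n$-free for all $n$.

**Lemma 2.3.2.**

1. *The $\Gamma$-exact maps and the $\Gamma$-free maps are stable under equivariant pushouts, transfinite composites and retracts. A sum of embeddings whose summands are freely permuted by $\Gamma$ is $\Gamma$-exact.*
2. *If $f$ is $\Gamma$-free and $f'$ is $\Gamma'$-free, then $f\square f'$ is $(\Gamma\times\Gamma')$-free. Induction from a subgroup preserves freeness.*
3. *Symmetric maps are stable under pushouts, transfinite composites, retracts, and pushout products with embeddings.*

*Proof.* Part (1) follows from (C4) and cancellation, because orbits and homotopy orbits preserve colimits.

For (2), let $g$ be a $(\Gamma\times\Gamma')$-embedding. Then $g\square f\square f'$ is $\Gamma$-exact, and its quotient $((g\square f)/\Gamma)\square f'$ is $\Gamma'$-exact. Composing the two comparison morphisms proves the first claim. The second follows from $g\square\mathrm{Ind}f\cong\mathrm{Ind}(g\square f)$.

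In (3) only transfinite composites need an argument. Let $(A_\xi)_{\xi\le\lambda}$ be a continuous chain with symmetric steps $g_\xi$, and write $f_\xi:A_0\to A_\xi$. Assume inductively that $f_\xi$ is symmetric for $\xi<\lambda$. The objects
$$P_\xi=A_\xi^{\otimes n}\amalg_{Q^n_{n-1}(f_\xi)}Q^n_{n-1}(f_\lambda)$$
form a continuous chain with composite $f_\lambda^{\square n}$. Filter the $n$th tensor power of $A_0\to A_\xi\to A_{\xi+1}$ by the number $q$ of factors $A_{\xi+1}$. This writes $P_\xi\to P_{\xi+1}$ as a composite of pushouts of
$$\mathrm{Ind}_{\Sigma_{n-q}\times\Sigma_q}^{\Sigma_n}\bigl(f_\xi^{\square(n-q)}\square g_\xi^{\square q}\bigr),\qquad 1\le q\le n.$$
Now apply (1) and (2). ∎

**Definition 2.3.3.** An **extension** of cell categories is a fully faithful symmetric monoidal functor $j:\mathcal K\to\mathcal K'$ over $\mathcal V$, with a right adjoint $r$, such that:

- $j$ preserves $\kappa$-presentable objects, embeddings, and $\Gamma$-free maps for every $\Gamma$;
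- $r$ preserves embeddings and cellular colimits;
- for every embedding $F\to G$ of $\mathcal K'$, the map $F\amalg_{jrF}jrG\to G$ is an embedding.

Extensions compose, and they preserve symmetric maps.

## 3 Adjoining a Factorization

Fix a cell category $\mathcal K$ and put $\mathcal A=\mathcal K^\kappa$. We identify $\mathcal K$ with the reflective subcategory $\mathrm{Ind}_\kappa(\mathcal A)$ of $\mathcal P(\mathcal A)$, on which $\gamma_!$ agrees with $\gamma$.

Fix also a map $m:X\to Y$ in $\mathcal A$ and a factorization $\gamma X\to z\to\gamma Y$ of $\gamma m$. We will realize this factorization in an extension of $\mathcal K$. Put $D=\{0<1<2\}$ and $\partial D=\{0<2\}$.

We allow the variant in which $Y$ is **absent**. The datum is then just a map $\gamma X\to z$, and we put $D=\{0<1\}$ and $\partial D=\{0\}$. All terms below that contain a positive power of $Y$ are then omitted.

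### 3.1 Normal Forms

Let $\mathcal B$ be the pushout of symmetric monoidal ∞-categories
$$\mathcal A\xleftarrow{\ m\ }\mathrm{Sym}(\partial D)\longrightarrow\mathrm{Sym}(D).$$
It contains a factorization $X\xrightarrow{i}Z\xrightarrow{p}Y$ of $m$. The chosen factorization in $\mathcal V$ extends $\gamma$ to a symmetric monoidal functor $\gamma:\mathcal B\to\mathcal V$. We abbreviate $Z^{\otimes n}\otimes a$ to $Z^na$, and regard $n$ as a finite set.

**Definition 3.1.1.** Let $a,b\in\mathcal A$. A **normal form** from $Z^na$ to $Z^kb$ consists of subsets $S\subseteq n$ and $T\subseteq k$, a bijection $\phi:n\setminus S\to k\setminus T$, and a map $u:Y^Sa\to X^Tb$ in $\mathcal A$. It determines the composite
$$Z^na\xrightarrow{p^S}Z^{n\setminus S}Y^Sa\xrightarrow{\phi\otimes u}Z^{k\setminus T}X^Tb\xrightarrow{i^T}Z^kb.$$
Its **rank** is $|n\setminus S|$.

Since $pi=m$, a composite of normal forms is given by a normal form, whose partial bijection is the composite of the two partial bijections.

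We use the following theorem of Haine, Ramzi and Steinebrunner [HRS, Theorem 0.1]. Let $\mathcal D$ be the pushout in ∞-categories of a full inclusion $\mathcal E_0\subseteq\mathcal E$ along $g:\mathcal E_0\to\mathcal C$. Then $\mathcal C\to\mathcal D$ is fully faithful. With coends taken over $\mathcal E_0$, we have
$$\mathcal D(e,c)\simeq\int^x\mathcal E(e,x)\times\mathcal C(gx,c),$$
and dually for $\mathcal D(c,e)$. Finally, $\mathcal D(e,e')$ is the pushout of
$$\mathcal E(e,e')\longleftarrow\int^x\mathcal E(e,x)\times\mathcal E(x,e')\longrightarrow\int^{x,y}\mathcal E(e,x)\times\mathcal C(gx,gy)\times\mathcal E(y,e').\tag{1}$$

We also use an elementary observation.

$(*)$ Suppose each element $x$ of a set $N$ is assigned a nonempty subset $\nu(x)\subseteq n$. Then $N$ is the homotopy colimit, over nonempty $S\subseteq n$, of the sets $\{x:S\subseteq\nu(x)\}$.

Indeed, the nonempty subsets of $\nu(x)$ form a contractible poset.

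**Lemma 3.1.2.** *$\mathcal B$ is an ordinary category, with objects $Z^na$ and with the normal forms as morphisms. Let $\mathcal B_n$ be the full subcategory on the $Z^ka$ with $k\le n$, and put $\partial(D^n)=D^n\setminus\{(1,\dots,1)\}$. Then $\mathcal B_{n-1}\to\mathcal B_n$ is a pushout of*
$$\mathcal A\times\partial(D^n)_{h\Sigma_n}\longrightarrow\mathcal A\times(D^n)_{h\Sigma_n}.\tag{2}$$

*Proof.* We first identify the source of $(\partial D\to D)^{\square n}$ with $\partial(D^n)$. By induction, this source is the pushout of $\partial(D^{n-1})\times D$ and $D^{n-1}\times\partial D$ along their intersection. Both pieces are full in the pushout. Take $x$ in one piece and $y$ in the other, neither in the intersection. The elements of the intersection between $x$ and $y$ form a poset which is empty unless $x\le y$, and which then has a least or a greatest element. So the quoted theorem gives the required mapping spaces.

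Next we establish the usual filtration of a pushout of commutative algebras. Let $E$ be the filtered ∞-category $\partial D\to D=D=\cdots$, starting in degree $0$. Form $\mathcal B_\bullet=\mathcal A\otimes_{\mathrm{Sym}\,\partial D}\mathrm{Sym}\,E$ using Day convolution. Its colimit is $\mathcal B$. Evaluating $\mathcal A\times(E^{\otimes n})_{h\Sigma_n}\to\mathcal B_\bullet$ in degrees $n-1$ and $n$ gives a morphism from (2) to $\mathcal B_{n-1}\to\mathcal B_n$.

This construction makes sense for any ∞-category $D$ under $\partial D$, with the pushout product in place of (2), and it commutes with sifted colimits in $D$. By the bar resolution, to prove the morphism cocartesian we may assume $D=\partial D\amalg\mathcal W$. In that case $\mathcal B_n=\coprod_{k\le n}\mathcal A\times\mathcal W^k_{h\Sigma_k}$, and the claim is clear. The same argument gives $\mathcal B_0=\mathcal A$. As (2) is fully faithful, the $\mathcal B_n$ are the stated full subcategories.

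We now compute mapping spaces by induction on $n$. Write (2) as $\mathcal E_0\subseteq\mathcal E$, and let $e=(a;1,\dots,1)$. By $(*)$, the restriction of $\mathcal E(e,-)$ to $\mathcal E_0$ is the colimit, over $S\ne\varnothing$, of the functors corepresented by the objects with entry $2$ on $S$ and $1$ elsewhere. For $c\in\mathcal B_{n-1}$ it follows that
$$\mathcal B(Z^na,c)\simeq\operatorname{colim}_{S\ne\varnothing}\mathcal B(Z^{n\setminus S}Y^Sa,c).$$
The term indexed by $S$ is the set of normal forms from $Z^na$ to $c$ whose first subset contains $S$. By $(*)$ the colimit is the set of all normal forms. The computation of $\mathcal B(c,Z^na)$ is dual.

For $\mathcal B(Z^na,Z^nb)$ we use (1). The middle term is empty, since a tuple with an entry $2$ cannot map to a tuple with entries in $\{0,1\}$. The left term is $\Sigma_n\times\mathcal A(a,b)$, the set of normal forms of rank $n$. Two applications of $(*)$ identify the right term with the set of normal forms of smaller rank. ∎

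### 3.2 The Skeletal Filtration

For $F\in\mathcal P(\mathcal B)$, define a $\Sigma_n$-object $F_n$ of $\mathcal P(\mathcal A)$ by $F_n(a)=F(Z^na)$. It is the last vertex of the cube
$$C_n(F):\ U\longmapsto F(Z^UY^{n\setminus U}\otimes-),\qquad U\subseteq n,$$
whose edges are induced by $p$. When $Y$ is absent, $C_n(F)$ is the single vertex $F_n$.

A map $f$ gives a cube $C_n(f)$ of one more dimension. Let $\lambda_n(f)$ be its last latching map, formed in $\mathcal P(\mathcal A)$. We regard $\mathcal P(\mathcal A)$ as a subcategory of $\mathcal P(\mathcal B)$ by left Kan extension.

**Lemma 3.2.1.** *Let $\delta$ be a symmetric monoidal functor from $\mathcal B$ to a presentably symmetric monoidal ∞-category. Naturally in the map $f$ of $\mathcal P(\mathcal B)$, the map $\delta_!f$ is a countable composite whose $n$th map, for $n\geq0$, is a pushout of*
$$\bigl(\delta_!\lambda_n(f)\,\square\,(\delta i)^{\square n}\bigr)_{h\Sigma_n}.$$

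*Proof.* Filter the bimodule $\mathcal B(c,d)$ by rank. Consider the inclusions
$$\{T\ne\varnothing\}\subseteq\mathcal B(c,Z^na)\qquad\text{and}\qquad\{S\ne\varnothing\}\subseteq\mathcal B(Z^na,d).$$
Take their pushout product, and then its coend over $\mathcal A\times B\Sigma_n$. Composition maps the resulting arrow to the $n$th step of the rank filtration.

This morphism is cocartesian. Indeed, for fixed $c$ and $d$ both inclusions are inclusions of summands, as functors on $\mathcal A\times B\Sigma_n$. The complement of the first is a sum of corepresentable functors, one for each choice of $n$ of the factors $Z$ of $c$. By the Yoneda lemma, the coend of the two complements is the set of normal forms of rank exactly $n$.

Now $\delta_!F=\int^{c,d}\mathcal B(c,d)\times F(d)\cdot\delta(c)$, and this expression preserves colimits in the bimodule and in $F$. By $(*)$, pairing the first inclusion with $\delta$ gives $\delta a\otimes(\delta i)^{\square n}$, and pairing the second with $f$ gives $\lambda_n(f)(a)$. Taking the coend over $a$ and $\Sigma_n$ finishes the proof. ∎

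**Lemma 3.2.2.** *For a $\Sigma_n$-map $h$ of $\mathcal P(\mathcal A)$, put $\hat c_n(h)=(h\square i^{\square n})_{h\Sigma_n}$ in $\mathcal P(\mathcal B)$. The morphism $h\to\lambda_n\hat c_n(h)$ given by tensoring with $Z^n$ is cocartesian, and $\lambda_k\hat c_n(h)$ is an equivalence for $k\ne n$.*

*Proof.* All the functors preserve colimits in $h$. So we may assume that $h$ is an identity, where there is nothing to prove, or that $h$ is $\varnothing\to\Sigma_n\cdot a$. In the second case $\hat c_n(h)$ is the inclusion $\{T\ne\varnothing\}\subseteq\mathcal B(-,Z^na)$. Then $\lambda_k\hat c_n(h)$ is the inclusion of the normal forms with $S\ne\varnothing$ or $T\ne\varnothing$. Its complement is $\Sigma_n\cdot a$ if $k=n$, and is empty otherwise. ∎

### 3.3 Flat Objects

Let $\mathcal L\subseteq\mathcal P(\mathcal B)$ consist of the presheaves $F$ with every $F_n$ in $\mathcal K$. It is closed under limits, $\kappa$-filtered colimits, and the functors $F\mapsto F(b\otimes-)$ for $b\in\mathcal B$. It is therefore an ordinary locally $\kappa$-presentable, closed symmetric monoidal category, and the reflection $\mathcal P(\mathcal B)\to\mathcal L$ is symmetric monoidal [AR, 2.48; HA, 2.2.1.9].

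Objects of $\mathcal B$ keep their names after reflection into $\mathcal L$. The functor $r(F)=F_0$ has a symmetric monoidal left adjoint $j:\mathcal K\to\mathcal L$, which we often suppress.

We use the following notation.

- $L_nF$ is the reflection into $\mathcal K$ of the last latching object of $C_n(F)$.
- $\ell_n(f)$ is the reflection into $\mathcal K$ of $\lambda_n(f)$.
- For a $\Sigma_n$-map $h$ of $\mathcal K$, the map $c_n(h)=(h\square i^{\square n})/\Sigma_n$ is the reflection into $\mathcal L$ of $\hat c_n(h)$.

For $F\in\mathcal L$ the cube $C_n(F)$ lies in $\mathcal K$, with vertices $\mathrm{Hom}(Y^{n\setminus U},F_U)$. Colimits in $\mathcal L$ are not formed levelwise, and the next lemma is our substitute.

**Lemma 3.3.1.** *Fix $H\in\mathcal L$ and $n\ge0$. For a presheaf $E$ over $H$, let $\bar E_n$ be the reflection of $E_n$ into $\mathcal K$, and put*
$$\Lambda(E)=L_nH\amalg_{L_nE}\bar E_n.$$
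*As a functor to the category of equivariant factorizations of $L_nH\to H_n$ in $\mathcal K$, $\Lambda$ has a right adjoint with values in $\mathcal L_{/H}$. In particular, $\Lambda$ inverts reflection maps and preserves colimits of $\mathcal L_{/H}$.*

*Proof.* It suffices to consider presheaves of sets. By the pushout in Lemma 3.1.2, extending such a presheaf $F$ from $\mathcal B_{n-1}$ to $\mathcal B_n$ amounts to an equivariant factorization of the map from its latching object to its matching object
$$M_nF=\lim_{U\subsetneq n}F(Z^UX^{n\setminus U}\otimes-).$$
Maps of presheaves are extended in the same way.

Given $L_nH\to P\to H_n$, define $H^P\in\mathcal L$ as follows. It agrees with $H$ below level $n$, it is $P$ in level $n$, and it is $H_k\times_{M_kH}M_kH^P$ in each level $k>n$. A map $E\to H^P$ over $H$ is forced in every level except $n$. In level $n$ it is an equivariant map $\bar E_n\to P$ over $H_n$ and under $L_nE$. This is the same as a map $\Lambda(E)\to P$. ∎

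For a map $f$ over $H$, the morphism $\ell_n(f)\to\Lambda(f)$ is cocartesian by construction. It is an isomorphism if the target of $f$ is $H$.

**Definition 3.3.2.** A map $f$ of $\mathcal L$ is an **embedding** if every $\ell_n(f)$ is an embedding. An object $F$ is **flat** if $\varnothing\to F$ is an embedding. A **cell** is a map $c_n(h)$ with $h$ a $\Sigma_n$-embedding of $\mathcal K$.

**Lemma 3.3.3.**

1. *The functor $\ell_n$ preserves cocartesian morphisms of $\mathcal L$. The morphism $h\to\ell_nc_n(h)$ is cocartesian, and $\ell_kc_n(h)$ is invertible for $k\ne n$. The functor $j$ is fully faithful.*
2. *The embeddings are exactly the transfinite composites of pushouts of cells. An embedding $f$ is naturally a composite of pushouts of the cells $c_n(\ell_nf)$.*
3. *Embeddings are stable under $\square$, and cells have flat sources and targets.*

*Proof.* The first two statements of (1) follow from Lemmas 3.3.1 and 3.2.2. Taking $n=0$ and $h=(\varnothing\to A)$ gives $A\cong rjA$.

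By (1) and Lemma 3.3.1, cells are embeddings, and embeddings are stable under pushout and transfinite composition. The rest of (2) is Lemma 3.2.1 for the functor $\delta:\mathcal B\to\mathcal L$.

Stability under $\square$ follows from (2) and the formula
$$c_n(h)\square c_k(h')\cong c_{n+k}\bigl(\mathrm{Ind}_{\Sigma_n\times\Sigma_k}^{\Sigma_{n+k}}(h\square h')\bigr).$$
Finally, let $h:A\to B$ be a $\Sigma_n$-embedding. The object $B\otimes_{\Sigma_n}X^n$ lies in $\mathcal K$, so it is flat. The objects $B\otimes_{\Sigma_n}Q^n_q(i)$ are obtained from it by attaching the cells $c_q(\varnothing\to B\otimes_{\Sigma_{n-q}}X^{n-q})$. The target of $c_n(h)$ is the case $q=n$. Its source is obtained from the case $q=n-1$ by attaching $c_n(\varnothing\to A)$. ∎

**Lemma 3.3.4.** *A cube $E$ in $\mathcal L$ is cofibrant if and only if every cube $C_n(E)$ is cofibrant in $\mathcal K$.*

*Proof.* Apply Lemma 3.3.1 with $H=E_U$. It shows that the latching map of $C_n(E)$ at the vertex $(n,U)$ is $\ell_n$ of the latching map of $E$ at $U$. This proves the "if" direction.

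For the converse we induct on $n$. It remains to treat the vertices whose first coordinate is a proper subset $R\subsetneq n$. Their latching maps are those of the face $\mathrm{Hom}(Y^{n\setminus R},C_R(E))$. The cube $C_R(E)$ is cofibrant by induction, and $\mathrm{Hom}(A,-)$ preserves cofibrant cubes by (C2) and (C3). ∎

**Proposition 3.3.5.** *The full subcategory $\mathcal K'\subseteq\mathcal L$ of flat objects satisfies (C1)–(C3). Its tensor products and cellular colimits are those of $\mathcal L$.*

*Proof.* By Lemma 3.3.4 and (C3), a cube $E$ of $\mathcal L$ is cofibrant exactly when every $C_n(E)$ has embeddings as edges and pullbacks as two-dimensional faces.

By (C1) and (C2) this condition is stable under limits and $\kappa$-filtered colimits. It is stable under $\mathrm{Hom}(Z^kb,-)$, because $C_n(\mathrm{Hom}(Z^kb,E))$ is $\mathrm{Hom}(b,-)$ applied to a face of $C_{n+k}(E)$. Every object of $\mathcal L$ is a colimit of objects $Z^kb$, so the condition is stable under all internal homs.

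Apply this to cubes of dimension zero. Then $\mathcal K'$ is reflective and locally $\kappa$-presentable [AR, 2.48], and it is closed under internal homs. By Lemma 3.3.3 it contains the objects $Z^kb$ and is closed under tensor products and cellular colimits. The $Z^kb$ generate its $\kappa$-presentable objects under $\kappa$-small colimits, which gives (C1). Cubes of dimension one, together with Lemma 3.3.3, give (C2).

For (C3), let $E$ be a cube in $\mathcal K'$. By induction on vertices, it is cofibrant in $\mathcal K'$ if and only if it is cofibrant in $\mathcal L$. Each edge or two-dimensional face of $C_n(E)$ is of one of two kinds. Either it lies in $C_n$ of a vertex or an edge of $E$, or it is the image of a two-dimensional face of $E$ under a functor $F\mapsto\mathrm{Hom}(Y^{n\setminus U},F_U)$. These functors preserve and jointly detect pullbacks. So the condition of the first paragraph is the one in (C3). ∎

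### 3.4 Extending the Functor to $\mathcal V$

Let $\gamma':\mathcal K'\to\mathcal V$ be the restriction of $\gamma_!:\mathcal P(\mathcal B)\to\mathcal V$. It preserves $\kappa$-filtered colimits. It is lax symmetric monoidal, because the inclusion of $\mathcal L$ is right adjoint to a symmetric monoidal functor.

For an embedding $f$ of $\mathcal K'$ the cube $C_n(f)$ is cofibrant, so (C4) gives
$$\gamma_!\lambda_n(f)\simeq\gamma\ell_n(f).\tag{3}$$
Lemma 3.2.1 and cancellation give the following principle.

$(**)$ If a morphism of arrows of $\mathcal P(\mathcal B)$ becomes cocartesian under every $\gamma_!\lambda_n$, then it becomes cocartesian under $\gamma_!$.

**Lemma 3.4.1.** *The functor $\gamma'$ preserves cellular colimits. For a $\Sigma_n$-embedding $h$ of $\mathcal K$, the reflection $\hat c_n(h)\to c_n(h)$ induces a cocartesian morphism*
$$\theta_h:\bigl(\gamma h\square(\gamma i)^{\square n}\bigr)_{h\Sigma_n}\longrightarrow\gamma'c_n(h).$$

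*Proof.* Let $O$ be the initial object of $\mathcal L$. Each cube $C_n(O)$ is cofibrant, and $L_nO\to O_n$ is invertible by Lemma 3.3.1. Applying Lemma 3.2.1 to the map from the empty presheaf to $O$ shows that $\gamma'O$ is initial.

Pushouts along embeddings are preserved by (3), $(**)$ and Lemma 3.3.3(1).

Let $H$ be the colimit of a continuous chain of embeddings $F_\xi$, and write $f_\xi:F_\xi\to H$. The $\Lambda(F_\xi)$ form a continuous chain of embeddings with colimit $H_n$. Hence $\operatorname{colim}_\xi\gamma\ell_n(f_\xi)$ is an equivalence for all $n$. By (3) and Lemma 3.2.1, so is $\operatorname{colim}_\xi\gamma'f_\xi$.

The claim about $\theta_h$ follows from $(**)$ and (3). In degree $n$ both arrows receive cocartesian morphisms from $\gamma h$, and in the other degrees both are equivalences, by Lemmas 3.2.2 and 3.3.3(1). ∎

**Lemma 3.4.2.** *Let $h$ be a $(\Gamma\times\Sigma_n)$-embedding of $\mathcal K$ which is $\Gamma$-exact. Then $c_n(h)$ is $\Gamma$-exact with respect to $\gamma'$.*

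*Proof.* We have $c_n(h)/\Gamma=c_n(h/\Gamma)$, which is a cell. By Lemma 3.4.1 and the exactness of $h$, both $(\gamma'c_nh)_{h\Gamma}$ and $\gamma'c_n(h/\Gamma)$ receive cocartesian morphisms from $((\gamma h)_{h\Gamma}\square(\gamma i)^{\square n})_{h\Sigma_n}$. Now cancel. ∎

In particular, let $\Gamma\subseteq\Sigma_n$ and let $h$ be a $\Gamma$-embedding of $\mathcal K$. Then
$$h\square i^{\square n}\ \text{ is $\Gamma$-exact for the diagonal action,}\tag{4}$$
since this map is $c_n(\Sigma_n\cdot h)$ and $\Gamma$ permutes the summands of $\Sigma_n\cdot h$ freely.

**Lemma 3.4.3.** *The functor $\gamma'$ is strong symmetric monoidal, and it extends $\gamma$ on both $\mathcal B$ and $\mathcal K$.*

*Proof.* Reflection gives a monoidal natural transformation $\eta:\gamma(Z^na)\to\gamma'(Z^na)$. For $h=(\varnothing\to\Sigma_n\cdot a)$, the morphism $\theta_h$ is
$$\gamma a\otimes(\gamma i)^{\square n}\longrightarrow\gamma'(a\otimes i^{\square n}).$$
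On targets this is $\eta$. On sources it is a colimit of instances of $\eta$ with smaller $n$, by Lemma 3.4.1. So $\eta$ is an equivalence by induction. Passing to $\kappa$-filtered colimits, we obtain a symmetric monoidal equivalence $\gamma'j\simeq\gamma$, and we see that $\gamma'$ is strong monoidal on the objects $Z^n\otimes A$ with $A\in\mathcal K$.

For embeddings $f:F_0\to F_1$ and $g:G_0\to G_1$ of $\mathcal K'$, we claim that
$$\gamma'f\square\gamma'g\longrightarrow\gamma'(f\square g)\tag{5}$$
is cocartesian. Equivalently, the maps $\gamma'F_s\otimes\gamma'G_t\to\gamma'(F_s\otimes G_t)$ form a three-dimensional colimit cube. This property is stable under pushout and transfinite composition in each variable, so we may assume that $f=c_n(h)$ and $g=c_k(h')$.

For the pair $h\square i^{\square n}$ and $h'\square i^{\square k}$, the morphism (5) is an equivalence by the first paragraph. Take homotopy orbits under $\Sigma_n\times\Sigma_k$. Applying (4) to the groups $\Sigma_n$, $\Sigma_k$ and $\Sigma_n\times\Sigma_k$, and cancelling, proves the claim.

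The claim for $\varnothing\to F$ and $\varnothing\to G$ says that $\gamma'F\otimes\gamma'G\simeq\gamma'(F\otimes G)$. ∎

**Proposition 3.4.4.** *The functor $j:\mathcal K\to\mathcal K'$ is an extension of cell categories. The factorization $X\xrightarrow{i}Z\to Y$ realizes the given one, and $i$ is symmetric.*

*Proof.* We have verified (C1)–(C4) and the realization statement. The functor $r$ preserves embeddings, and it preserves the colimits of $\mathcal L$ by Lemma 3.3.1 with $n=0$. In particular $j$ preserves $\kappa$-presentable objects. It preserves embeddings because $jh=c_0(h)$. For an embedding $F\to G$, the map $F\amalg_{jrF}jrG\to G$ is the part with $n\ge1$ of the filtration in Lemma 3.3.3(2).

Only the freeness statements remain. That filtration is natural, so every $\Gamma$-embedding of $\mathcal K'$ is built equivariantly from cells $c_k(h)$, with $h$ a $(\Gamma\times\Sigma_k)$-embedding. It therefore suffices to test freeness against these cells.

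If $f$ is $\Gamma$-free in $\mathcal K$, then $c_k(h)\square f=c_k(h\square f)$ is $\Gamma$-exact by Lemma 3.4.2. If $\Gamma=\Sigma_n$, then
$$c_k(h)\square i^{\square n}=c_{k+n}\bigl(\mathrm{Ind}_{\Sigma_k}^{\Sigma_{k+n}}h\bigr).$$
Here $\Sigma_n$ freely permutes the summands, which are indexed by $\Sigma_{k+n}/\Sigma_k$. So Lemma 3.4.2 applies again. ∎

### 3.5 Limit Stages

Let $(\mathcal K_\alpha)_{\alpha<\lambda}$ be a chain of extensions indexed by a limit ordinal, and now put $\mathcal A=\operatorname{colim}\mathcal K_\alpha^\kappa$. Define $\mathcal K_\lambda\subseteq\mathcal P(\mathcal A)$ to consist of the presheaves whose restriction to each $\mathcal K_\alpha^\kappa$ lies in $\mathcal K_\alpha$. This is the limit of the $\mathcal K_\alpha$ along the right adjoints, and we write $r_\alpha$ for the projections.

Call $f$ an embedding if every $r_\alpha f$ is one, and let $\gamma$ be the restriction of $\gamma_!$. We assume that the terms of the chain at smaller limit ordinals were defined in the same way.

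**Proposition 3.5.1.** *$\mathcal K_\lambda$ is a cell category, and it is an extension of every $\mathcal K_\alpha$.*

*Proof.* As for $\mathcal L$, the category $\mathcal K_\lambda$ is a symmetric monoidal reflective subcategory satisfying (C1), and $\gamma$ is lax symmetric monoidal. The left adjoint $j_\alpha$ of $r_\alpha$ sends an object to the family of its images in the later stages. So $j_\alpha$ is fully faithful and symmetric monoidal, lies over $\mathcal V$, and preserves embeddings and $\kappa$-presentable objects.

Limits, $\kappa$-filtered colimits and cellular colimits are preserved by the right adjoints in the chain, so they are formed stage by stage. We also have $r_\beta\mathrm{Hom}(a,F)=\mathrm{Hom}(a,r_\beta F)$ for $a\in\mathcal K_\beta^\kappa$. This proves (C3), and all of (C2) except stability under $\square$. The formula $\gamma F\simeq\operatorname{colim}_\alpha\gamma r_\alpha F$ proves (C4).

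Write $F^\alpha=j_\alpha r_\alpha F$. These objects form a continuous chain with colimit $F$. An embedding $F\to G$ is thus naturally the composite of the chain $F\amalg_{F^\alpha}G^\alpha$. The steps of this chain are pushouts of $F^0\to G^0$ and of the embeddings
$$F^{\alpha+1}\amalg_{F^\alpha}G^\alpha\longrightarrow G^{\alpha+1}$$
of $\mathcal K_{\alpha+1}$. This proves stability under $\square$ and the last condition of Definition 2.3.3. The decomposition is equivariant for any group action, so $j_\alpha$ preserves $\Gamma$-free maps.

Finally, $F\otimes G$ is the colimit of the chain of embeddings $F^\alpha\otimes G^\alpha$. Hence $\gamma$ is strong monoidal. ∎

## 4 Properness of Operads with Fixed Colors

### 4.1 The Model Structure

**Lemma 4.1.1.** *There are a cell category $\mathcal M$ and a set $I_0$ of symmetric maps with the following property. For every map $F\to H$ of $\mathcal M$, each factorization $\gamma F\to t\to\gamma H$ of its image is equivalent to the image of a factorization $F\to G\to H$ in which $F\to G$ is a relative $I_0$-cell complex. The same holds with $H$ absent.*

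*Proof.* A *problem* in a cell category $\mathcal K$ consists of a map $m:X\to Y$ of $\mathcal K^\kappa$, a map $e:u\to v$ between $\kappa$-compact objects of $\mathcal V$, and a morphism $e\to\gamma m$. It determines the factorization
$$\gamma X\to\gamma X\amalg_uv\to\gamma Y.$$
We also allow $Y$ to be absent. Up to equivalence, the problems form a set.

Start from Example 2.2.2. In one round, well-order the problems of the current stage, and realize their factorizations in turn by Propositions 3.4.4 and 3.5.1. Let $\mathcal M$ be the result of $\kappa$ rounds, and let $I_0$ be the set of all the adjoined maps $i$. A $\kappa$-presentable object of $\mathcal M$ is a retract of a $\kappa$-small colimit of $\kappa$-presentable objects of earlier stages. By regularity it lies in an earlier stage. So every problem in $\mathcal M$ has been realized.

We construct $G$ by the small object argument. Suppose we have reached $F'\to H$, with a map $\gamma F'\to t$ under $\gamma F$ and over $\gamma H$. Consider a lifting problem from $e:u\to v$ to $\gamma F'\to t$, with $u$ and $v$ both $\kappa$-compact.

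The arrow $F'\to H$ is a $\kappa$-filtered colimit of arrows $m:X\to Y$ of $\mathcal M^\kappa$. So the induced morphism from $e$ to $\gamma F'\to\gamma H$ factors through some $\gamma m$. Attach the corresponding map $X\to Z$ to $F'$, and map $Z$ to $H$ through $Y$. Then
$$\gamma(F'\amalg_XZ)\simeq\gamma F'\amalg_uv$$
over $\gamma H$. This object maps to $t$, and the lifting problem is solved in it.

Treat all lifting problems in turn, and repeat $\kappa$ times. The resulting map $\gamma G\to t$ has the right lifting property against all maps between $\kappa$-compact objects. Testing against the maps $S^{k-1}\cdot u\to u$ for $k\ge0$ shows that it is an equivalence. ∎

Let $I$ be the set of pushout products of one or more maps of $I_0$. Let $W$ be the class of maps inverted by $\gamma$.

**Theorem 4.1.2.** *$\mathcal M$ is a proper, combinatorial, symmetric monoidal model category with weak equivalences $W$ and generating cofibrations $I$. Its tensor product preserves all weak equivalences, and all its cofibrations are symmetric. The functor $\gamma$ induces a symmetric monoidal equivalence $\mathcal M[W^{-1}]\simeq\mathcal V$.*

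*Proof.* Every $I$-cofibration is a symmetric embedding, by Lemma 2.3.2. We check the hypotheses of Smith's theorem [Be, 1.7].

- The class $W$ satisfies two-out-of-three and is closed under retracts. It is accessible and accessibly embedded in the arrow category, since $\gamma$ is an accessible functor.
- The $I$-cofibrations in $W$ are stable under pushout and transfinite composition, by (C4).
- Suppose $q:F\to H$ has the right lifting property against $I$. Lemma 4.1.1 with $t=\gamma H$ factors $q$ as an $I$-cofibration followed by a map of $W$. Then $q$ is a retract of the second map, so $q\in W$.

This gives the model structure. It is left proper by (C4). The tensor product preserves $W$ because $\gamma$ is monoidal, and this implies the unit axiom. The pushout product axiom follows from $I\square I\subseteq I$ and $\gamma(f\square g)\simeq\gamma f\square\gamma g$.

We next use Cisinski's approximation theorem [Ci, §7.6], in the following form. Let $\Phi$ be a functor from a category of cofibrant objects to a finitely cocomplete ∞-category. Suppose that:

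- $\Phi$ preserves the initial object and pushouts along cofibrations;
- $\Phi$ inverts exactly the weak equivalences;
- every map $\Phi F\to t$ is equivalent, under $\Phi F$, to the image of a map $F\to G$.

Then $\Phi$ is a localization at the weak equivalences.

Both $\mathcal M$ and its slices are categories of cofibrant objects, with the embeddings as cofibrations. So Lemma 4.1.1 gives equivalences
$$\mathcal M[W^{-1}]\simeq\mathcal V\qquad\text{and}\qquad\mathcal M_{/H}[W^{-1}]\simeq\mathcal V_{/\gamma H}\quad\text{for every }H\in\mathcal M.$$
The first is symmetric monoidal, since $\gamma$ is [HA, 4.1.7.4]. The second shows that every weak equivalence $H\to H'$ induces a Quillen equivalence $\mathcal M_{/H}\to\mathcal M_{/H'}$. By [Re, Proposition 2.7], this property is equivalent to right properness. ∎

### 4.2 The Pushout Filtration

Let $\mathsf O$ be a colored operad in $\mathcal M$ and $A$ an $\mathsf O$-algebra. We recall some properties of the **enveloping operad** $\mathsf O_A$ [EM, Ha, WY, PS2].

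- Its constants are $\mathsf O_A(\varnothing;d)=A_d$, and $\mathsf O_A=\mathsf O$ when $A$ is initial.
- The functor $A\mapsto\mathsf O_A$ preserves filtered colimits.
- Let $A\to A'$ be a pushout of the free algebra map on a map $f$ concentrated in the color $c$. Then $\mathsf O_A(\underline b;d)\to\mathsf O_{A'}(\underline b;d)$ is a countable composite of pushouts of the maps
$$\mathsf O_A(\underline b,c^n;d)\otimes_{\Sigma_n}f^{\square n},\qquad n\ge1.\tag{6}$$
This filtration is natural in $\mathsf O$, $A$ and $f$.

If $f$ is a cofibration, then it is symmetric. So the maps (6) are embeddings, whatever $\mathsf O$ and $A$ may be. Moreover, $\gamma$ takes the $n$th step of the filtration to a pushout of
$$\bigl(\gamma\mathsf O_A(\underline b,c^n;d)\otimes(\gamma f)^{\square n}\bigr)_{h\Sigma_n}.\tag{7}$$

**Theorem 4.2.1.** *Let $\mathsf O$ be any colored operad in $\mathcal M$.*

1. *$\mathsf{Alg}(\mathsf O)$ is a right proper combinatorial model category, with weak equivalences and fibrations defined entrywise.*
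2. *An entrywise weak equivalence $\varphi:\mathsf O\to\mathsf O'$ of operads with the same colors induces a Quillen equivalence.*
3. *If $\mathsf O$ comes from an operad in sets, then $\gamma$ induces an equivalence $\mathsf{Alg}(\mathsf O)[W^{-1}]\simeq\mathrm{Alg}_{\mathsf O}(\mathcal V)$.*

*Proof.* (1) If $f$ is an acyclic cofibration, then (7) is an equivalence. So every transfinite composite of pushouts of free maps on generating acyclic cofibrations is entrywise an embedding and a weak equivalence. Since $\mathsf{Alg}(\mathsf O)$ is locally presentable, the model structure transfers. Pullbacks are formed entrywise, so right properness is inherited from $\mathcal M$.

(2) Induction over cells, using (7), shows that $\mathsf O_A\to\mathsf O'_{\varphi_!A}$ is a weak equivalence for every cell algebra $A$. Taking constants, the unit $A\to\varphi^*\varphi_!A$ is a weak equivalence for cofibrant $A$. This suffices, because $\varphi^*$ preserves and reflects weak equivalences.

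(3) We follow the monadicity argument of [HA, §4.5.4] and [PS2]. Both ∞-categories have conservative right adjoint functors to a power of $\mathcal V$, and the one on $\mathrm{Alg}_{\mathsf O}(\mathcal V)$ preserves geometric realizations. By [HA, 4.7.3.16] it suffices to show that the other one also does, and that the free algebras agree.

The free algebra on a cofibrant colored object is a sum of orbit objects for products of symmetric groups. By Lemma 2.3.2(2), $\gamma$ takes these orbits to homotopy orbits. So the free algebras agree.

Geometric realizations in $\mathsf{Alg}(\mathsf O)[W^{-1}]$ are computed as strict colimits of projective cell diagrams $A_\bullet$ [HA, 1.3.4.24–25]. We show by induction over cells that
$$|\gamma\mathsf O_{A_\bullet}|\longrightarrow\gamma\mathsf O_{\operatorname{colim}A_\bullet}$$
is an entrywise equivalence. This is clear for the initial diagram, and it passes to limit ordinals by (C4). A cell is free on a diagram of cofibrations $f_\bullet=\Delta^{\mathrm{op}}([k],-)\cdot g$, for which $|\gamma f_\bullet|\simeq\gamma g$. Since $\Delta^{\mathrm{op}}$ is sifted, the realization of (7) for $(A_\bullet,f_\bullet)$ is (7) for $(\operatorname{colim}A_\bullet,g)$. This proves the inductive step. Taking constants finishes the proof. ∎

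The $\mathfrak C$-colored operads are the algebras over an operad $\mathsf{Op}^{\mathfrak C}$ in sets. Thus $\mathsf{Operad}^{\mathfrak C}(\mathcal M)$ is a model category, and it presents the ∞-category of $\mathfrak C$-colored ∞-operads enriched in $\mathcal V$.

**Theorem 4.2.2.** *For every set $\mathfrak C$, the model category $\mathsf{Operad}^{\mathfrak C}(\mathcal M)$ is proper. So are the model categories of monoids and of commutative monoids in $\mathcal M$.*

*Proof.* Only left properness remains. We first check that in each case $A\mapsto\mathsf O_A$ preserves all weak equivalences. For commutative monoids $\mathsf O_A(n)=A$, and for monoids $\mathsf O_A(n)=\Sigma_n\cdot A^{\otimes(n+1)}$.

For $\mathsf O=\mathsf{Op}^{\mathfrak C}$ we use the description of free extensions by reduced trees [BM1, §5;  HRY1, §3.1]. It gives
$$\mathsf O_A(s_1,\dots,s_n;s)\cong\coprod_T\ \bigotimes_{u\text{ normal}}A(u).$$
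Here $T$ runs over the isomorphism classes of $\mathfrak C$-colored trees of profile $s$ with the following structure.

- The leaves are numbered.
- There are $n$ numbered distinguished vertices, with numbered inputs and with profiles $s_1,\dots,s_n$. The other vertices are called normal.
- Every internal edge joins a normal vertex to a distinguished one, and the leaves and root meet normal vertices.

Every edge is a leaf, the root, or a specified edge of a distinguished vertex. So these trees have no automorphisms, and no orbits occur in the formula. In all three cases the entries of $\mathsf O_A$ are therefore sums of tensor products of entries of $A$, and $\gamma$ preserves both operations.

Now let $A\to B$ be any weak equivalence of algebras, and attach the same generating cofibration to $A$ and to $B$. By (7), the induced map $A'\to B'$ is a weak equivalence. Transfinite induction, using (C4) at limit ordinals, extends this to relative cell complexes. Passing to retracts extends it to all cofibrations. ∎

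**Remark 4.2.3.** The proof applies to every operad $\mathsf O$ for which the entries of $\mathsf O_A$ are naturally sums of tensor products of entries of $A$. We do not claim left properness of $\mathsf{Alg}(\mathsf O)$ for arbitrary $\mathsf O$.

In Dwyer's example one adjoins a constant to $A$ and obtains the strict orbits $A(n)/\Sigma_n$. In $\mathcal M$ one instead adjoins a cofibrant replacement $U$ of the unit. The resulting objects $A(n)\otimes_{\Sigma_n}U^{\otimes n}$ are the homotopy orbits, for every $A$.

## 5 Operads in Symmetric Spectra Are Not Left Proper

In view of [SS2], one might hope that symmetric spectra of simplicial sets, with a positive model structure, already have the properties above. This section shows that they do not.

Let $\mathbb S$ be the sphere spectrum, and let $F_n$ be left adjoint to evaluation in level $n$. The diagonal $S^1\to S^1\wedge S^1$ gives a map $F_1S^1\to S^1\wedge\mathbb S$. Let $E$ be the quotient of $S^1\wedge\mathbb S$ by the image, and let $E^c\to E$ be a cofibrant replacement.

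**Proposition 5.0.1.** *The map $E^c\wedge E^c\to E\wedge E$ is not a stable equivalence.*

*Proof.* Pass to geometric realizations, and identify $S^1$ with the one-point compactification of $(0,1)$. The smash product preserves colimits. So $E_n$ and $(E\wedge E)_n$ are the one-point compactifications of
$$U_n=\{(t,x)\in(0,1)^{1+n}:x_l\ne t\text{ for all }l\},$$
$$U'_n=\{(s,t,x)\in(0,1)^{2+n}:x_l\ne s,t\text{ for all }l\}.$$
All components of these sets are open and convex. The compactifications are thus wedges of spheres, of dimensions $n+1$ and $n+2$.

By [Sh, §3.1] (see also [Sc]), the stable homotopy type of a symmetric spectrum $N$ is the homotopy colimit of the $\Sigma^{-n}\Sigma^\infty N_n$ over the category $\mathcal I$ of finite sets and injections. Hence $E$ is connected, and the lowest true homotopy groups are
$$\pi_1E=\operatorname{colim}_{\mathcal I}H^0(U_n;\mathbb Z),\qquad\pi_2(E\wedge E)=\operatorname{colim}_{\mathcal I}H^0(U'_n;\mathbb Z).$$
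Here a map from a sphere corresponds to its local degree, which is a locally constant function. Injections act by pulling functions back along coordinate projections.

Integration over $x\in(0,1)^n$ is compatible with these pullbacks. It therefore defines a homomorphism from $\pi_2(E\wedge E)$ to the group of functions of $(s,t)$.

We have $\pi_2(E^c\wedge E^c)\cong\pi_1E\otimes\pi_1E$. So the image of this group in $\pi_2(E\wedge E)$ is spanned by the products $\alpha(s,x)\beta(t,x')$, with $\alpha$ and $\beta$ locally constant on $U_n$ and $U_k$. The indicator function of a component of $U_n$ has integral $t^a(1-t)^{n-a}$ for some $a$. Thus every class in the image integrates to a polynomial in $s$ and $t$.

The indicator function of the component $\{x_1<s,\ x_1<t\}$ of $U_1'$ integrates to $\min(s,t)$, which is not a polynomial. Its class is therefore not in the image. ∎

Now regard the square-zero extensions $\mathbb S\vee E^c$ and $\mathbb S\vee E$ as operads concentrated in arity one. The map between them is a stable equivalence. Push it out along the cofibration that freely adjoins $F_1S^1$ in arity one. The resulting map has
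$$E^c\wedge F_1S^1\wedge E^c\longrightarrow E\wedge F_1S^1\wedge E$$
as a retract. Smashing with the cofibrant sphere $F_1S^1$ does not change stable homotopy types, so by Proposition 5.0.1 this is not a stable equivalence. Hence neither operads nor monoids in symmetric spectra are left proper.

## References

- [AR] J. Adámek, J. Rosický, *Locally presentable and accessible categories*, Cambridge Univ. Press (1994).
- [Ar] K. Arakawa, *On the equivalence of two approaches to multiplicative homotopy theories*, arXiv:2603.23018.
- [BB] M. Batanin, C. Berger, *Homotopy theory for algebras over polynomial monads*, Theory Appl. Categ. 32 (2017).
- [BC] H. Ö. Bayındır, B. Chorny, *Admissible replacements for simplicial monoidal model categories*, Algebr. Geom. Topol. 23 (2023).
- [Be] T. Beke, *Sheafifiable homotopy model categories*, Math. Proc. Cambridge Philos. Soc. 129 (2000).
- [BM1] C. Berger, I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003).
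- [BM2] C. Berger, I. Moerdijk, *On an extension of the notion of Reedy category*, Math. Z. 269 (2011).
- [Ci] D.-C. Cisinski, *Higher categories and homotopical algebra*, Cambridge Univ. Press (2019).
- [EM] A. Elmendorf, M. Mandell, *Rings, modules, and algebras in infinite loop space theory*, Adv. Math. 205 (2006).
- [HRY1] P. Hackney, M. Robertson, D. Yau, *Relative left properness of colored operads*, Algebr. Geom. Topol. 16 (2016).
- [HRS] P. Haine, M. Ramzi, J. Steinebrunner, *Fully faithful functors and pushouts of ∞-categories*, arXiv:2503.03916.
- [Ha] J. Harper, *Homotopy theory of modules over operads and non-Σ operads in monoidal model categories*, J. Pure Appl. Algebra 214 (2010).
- [HA] J. Lurie, *Higher algebra* (2017).
- [Ni] T. Nikolaus, *Algebraic models for higher categories*, arXiv:1003.1342.
- [NS] T. Nikolaus, S. Sagave, *Presentably symmetric monoidal ∞-categories are represented by symmetric monoidal model categories*, Algebr. Geom. Topol. 17 (2017).
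- [PS1] D. Pavlov, J. Scholbach, *Homotopy theory of symmetric powers*, Homology Homotopy Appl. 20 (2018).
- [PS2] D. Pavlov, J. Scholbach, *Admissibility and rectification of colored symmetric operads*, J. Topol. 11 (2018).
- [Re] C. Rezk, *Every homotopy theory of simplicial algebras admits a proper model*, Topology Appl. 119 (2002).
- [RV] E. Riehl, D. Verity, *The theory and practice of Reedy categories*, Theory Appl. Categ. 29 (2014).
- [SS1] S. Sagave, C. Schlichtkrull, *Diagram spaces and symmetric spectra*, Adv. Math. 231 (2012).
- [SS2] S. Sagave, S. Schwede, *Homotopy invariance of convolution products*, Int. Math. Res. Not. (2021).
- [Sc] S. Schwede, *On the homotopy groups of symmetric spectra*, Geom. Topol. 12 (2008).
- [Sh] B. Shipley, *Symmetric spectra and topological Hochschild homology*, K-Theory 19 (2000).
- [WY] D. White, D. Yau, *Bousfield localization and algebras over colored operads*, Appl. Categ. Structures 26 (2018).
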